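\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\wh}{\widehat}
\newcommand{\ph}{\widehat{p}}
\newcommand{\xh}{\widehat{x}}

\title[The KP hierarchy and the join-cut operator]{The KP hierarchy, transitive factorizations,\\ and the join-cut operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The KP hierarchy is an infinite family of partial differential equations that can be written as one bilinear identity. Goulden and Jackson proved that it is satisfied by the generating series for transitive factorizations in the symmetric group, with cycle type recorded for two of the factors and number of cycles recorded for each of the rest. We give a short proof of this theorem, in full generality, directly from the bilinear identity. It uses no characters, Schur functions, Pl\"ucker relations or fermions. We show that the product of two copies of the disconnected series can be built from the constant $1$ by two operations, adding a fixed point and multiplying by a transposition, and that each operation preserves the bilinear identity.
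\end{abstract}

\maketitle

\section{Introduction and background}

\subsection{The KP hierarchy}

The KP (Kadomtsev--Petviashvili) hierarchy imposes infinitely many differential equations on a series $F$ in $p_1,p_2,\ldots$. With a subscript $k$ standing for $\pa/\pa p_k$, the simplest of them is
\begin{equation}\label{firstKP}
F_{2,2}-F_{3,1}+\tfrac{1}{12}F_{1,1,1,1}+\tfrac12F_{1,1}^2=0 .
\end{equation}
Okounkov~\cite{o} showed that the generating series for double Hurwitz numbers is a solution. Goulden and Jackson~\cite[Theorem~3.1]{gj} extended this to a much larger class of transitive factorizations, which also encodes hypermaps and maps in orientable surfaces.

The proofs of their theorem that are known to us have three stages. First, character theory gives an expansion of the disconnected series in Schur functions. Second, the coefficients are evaluated as content products, by principal specialization in~\cite{gj}, or from the eigenvalues of the Jucys--Murphy elements in~\cite{gph}. Third, a series with such coefficients is shown to be a $\tau$-function. This is due to Orlov and Shcherbin~\cite{os}, and it rests either on the boson--fermion correspondence, or on determinantal identities together with Sato's description of $\tau$-functions by Pl\"ucker relations. A concise account is given by Kazarian and Lando~\cite{kl}, and a combinatorial proof of the Pl\"ucker description by Carrell and Goulden~\cite{cg1}.

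The proof given here has none of these stages, and the only result that it quotes is the exponential formula. It depends on two calculations: inserting a new point into a permutation (Proposition~\ref{insert}), and recognizing a derivative (Proposition~\ref{residue}).

The operators that we use are familiar. The join-cut operator is known to be an infinitesimal symmetry of the hierarchy, which accounts for the case of Hurwitz numbers (see Kazarian~\cite{ka}), and Proposition~\ref{residue} is a form of this fact. Zograf~\cite{z} and Kazarian and Zograf~\cite{kz} treated dessins d'enfant, another special case, by means of a similar symmetry. Proposition~\ref{insert} is an operator form of an identity of Jucys~\cite{ju}. A relation of the same shape, and the device of generating everything from $p_1$ by commutators, appear in Lehn's work on Hilbert schemes~\cite{le}; see~\cite{fw,ls} for the symmetric group, and~\cite{cg2,cd} for such commutators in the enumeration of factorizations. Closest to our argument are the papers of Alexandrov, Mironov, Morozov and Natanzon~\cite{ammn} and Mironov, Mishnyakov, Morozov, Popolitov and Zhao~\cite{mmmpz}. Both use the operator $T_u$ of Section~2.1, up to scaling, and the second studies conjugation by it. There it is handled through its eigenvalues on Schur functions, and integrability comes from the Schur expansion. What we have not found in the literature is the invariant subspace argument of Sections~2.2 and~3, which makes it unnecessary to diagonalize $T_u$ or to find a formula for it.

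Sections~1.2 and~1.3 define the hierarchy and the join-cut operator. In Section~2 we introduce a space $\cM$ of polynomials, and prove that it is closed under the introduction of a further factor (Theorem~\ref{closed}) and that its elements satisfy the bilinear identity (Theorem~\ref{vanish}). The theorem of Goulden and Jackson follows in Section~3 (Theorem~\ref{main}).

\subsection{The bilinear identity}

Let $p=(p_1,p_2,\ldots)$ and $\ph=(\ph_1,\ph_2,\ldots)$ be two lists of indeterminates. A hat on a series or operator denotes its copy in the hatted variables. Thus an operator in $p$ commutes with every hatted operator. We identify a polynomial with the operator that multiplies by it, and all operators act coefficientwise with respect to any additional indeterminates.

Put $\zeta:=(z,z^2,\ldots)$ and $\bar\zeta:=(z^{-1},z^{-2},\ldots)$, and define a linear operator $\Om$ on $\bbQ[p,\ph\,]$ by
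\begin{equation}\label{Omega}
\Om f:=[z^{-1}]\,\exp\Big(\sum_{k\ge1}\frac{p_k-\ph_k}{k}z^k\Big)\,f(p-\bar\zeta,\ \ph+\bar\zeta),
\end{equation}
where $[z^{-1}]$ extracts the coefficient of $z^{-1}$. If $p_k$ and $\ph_k$ have weight $k$, then $\Om$ lowers weight by exactly $1$, so it extends to power series. A series $F$ is a \emph{solution to the KP hierarchy} if $\tau=e^F$ satisfies the \emph{bilinear identity}
\begin{equation}\label{bilinear}
\Om(\tau\,\wh\tau)=0 .
\end{equation}
This is the standard definition; see~\cite[Section~5]{cg1}, or~\cite{mjd}, where the variables are $p_k/k$. The individual equations arise on replacing $(p,\ph\,)$ by $(p+y,p-y)$ in~\eqref{bilinear} and expanding in $y_1,y_2,\ldots$. For example, the coefficient of $y_3$ is $\frac23\tau^2$ times the left hand side of~\eqref{firstKP}.

\subsection{Permutations and the join-cut operator}

For a partition $\al$, let $p_\al:=p_{\al_1}p_{\al_2}\cdots$. For a permutation $\si$ of cycle type $\al$ in the symmetric group $\fS_d$, let $p_\si:=p_\al$, and let $l(\si)$ be the number of cycles of $\si$. The empty permutation, with $d=0$, has $p_\si=1$. The \emph{join-cut operator} of Goulden~\cite{g} is
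\begin{equation}\label{Wdef}
W:=\frac12\sum_{i,j\ge1}\Big((i+j)p_ip_j\frac{\pa}{\pa p_{i+j}}+ij\,p_{i+j}\frac{\pa^2}{\pa p_i\pa p_j}\Big).
\end{equation}
Multiplying $\si$ by a transposition $(r\ s)$ cuts a cycle in two if that cycle contains both $r$ and $s$, and otherwise joins their two cycles. A cycle of length $i+j$ contains $i+j$ ordered pairs $(r,s)$ with $s=\si^i(r)$, and these cut it into lengths $i$ and $j$. An ordered pair of distinct cycles, of lengths $i$ and $j$, is joined by $ij$ ordered pairs $(r,s)$. Since each transposition is counted twice,
\begin{equation}\label{Wperm}
Wp_\si=\sum_{1\le r<s\le d}p_{\si\,(r\ s)},\qquad \si\in\fS_d .
\end{equation}
We also need the two first order operators
\begin{equation}\label{LE}
L:=\sum_{k\ge1}k\,p_{k+1}\frac{\pa}{\pa p_k},\qquad\qquad E:=\sum_{k\ge1}k\,p_k\frac{\pa}{\pa p_k}.
\end{equation}
From~\eqref{Wdef} and~\eqref{LE} we read off the commutators
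\begin{equation}\label{comm}
[W,p_1]=L,\qquad\qquad [L,p_k]=k\,p_{k+1},\quad k\ge1 .
\end{equation}

\section{A linear space of solutions to the bilinear identity}

\subsection{Multiplication by an arbitrary permutation}

For an indeterminate $u$, define the linear operator $T_u$ by
\begin{equation}\label{Tdef}
T_u\,p_\si:=\sum_{\pi\in\fS_d}u^{d-l(\pi)}p_{\si\pi},\qquad \si\in\fS_d,\quad d\ge0 .
\end{equation}
The sum depends only on the cycle type of $\si$, because $l(\pi)$ is invariant under conjugation. Note that $T_u1=1$.

\begin{pro}\label{insert}
As operators,
$$T_uW=WT_u,\qquad\qquad T_u\,p_1=(p_1+uL)\,T_u .$$
\end{pro}

\begin{proof}
The first relation follows from~\eqref{Wperm} and~\eqref{Tdef}, since the sum of all transpositions commutes with every $\pi$ in the group algebra of $\fS_d$.

For the second, let $\si\in\fS_d$. Then $p_1p_\si$ is the monomial of $\si$ with $d+1$ adjoined as a fixed point, so $T_u(p_1p_\si)$ is a sum over $\fS_{d+1}$. Every element of $\fS_{d+1}$ is uniquely of the form $\pi$ or $\pi\,(r\ \ d{+}1)$, with $\pi\in\fS_d$ and $1\le r\le d$. The element $\pi$ contributes $u^{d-l(\pi)}p_1p_{\si\pi}$, where $l(\pi)$ and $p_{\si\pi}$ are computed in $\fS_d$. Multiplication by $(r\ \ d{+}1)$ inserts $d+1$ into the cycle containing $r$, both in $\pi$ and in $\si\pi$. Hence $\pi\,(r\ \ d{+}1)$ has $l(\pi)$ cycles, and each $k$-cycle of $\si\pi$ becomes a $(k+1)$-cycle for $k$ values of $r$. These $d$ elements therefore contribute $u^{d+1-l(\pi)}Lp_{\si\pi}$ in total. Summing over $\pi$ gives the result.
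\end{proof}

\subsection{An invariant subspace}

We now work with both lists of variables, and write
$$P_k:=p_k+\ph_k,\qquad \bW:=W+\wh W,\qquad \bL:=L+\wh L,\qquad \bT_u:=T_u\wh T_u .$$
Let $\cM$ be the smallest $\bbQ$-subspace of $\bbQ[p,\ph\,]$ that contains $1$ and is closed under the two operators $P_1$ and $\bW$. Let $\cM[u]$ be the set of polynomials in $u$ with coefficients in $\cM$.

\begin{thm}\label{closed}
The space $\cM$ contains $\bbQ[P_1,P_2,\ldots]$, and $\bT_u\,\cM\subseteq\cM[u]$.
\end{thm}

\begin{proof}
From~\eqref{comm} we have $[\bW,P_1]=\bL$ and $[\bL,P_k]=kP_{k+1}$. Thus $\cM$ is closed under $\bL$ and, by induction, under every $P_k$. This proves the first statement.

Applying Proposition~\ref{insert} in each list of variables, we obtain
$$\bT_u\bW=\bW\bT_u,\qquad\qquad \bT_uP_1=(P_1+u\bL)\,\bT_u .$$
Hence the subspace $\{f\in\bbQ[p,\ph\,]:\bT_uf\in\cM[u]\}$ is closed under $\bW$ and $P_1$. It contains $1$, so it contains $\cM$.
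\end{proof}

\subsection{The bilinear identity on the invariant subspace}

The next result passes the join-cut operator through $\Om$.

\begin{pro}\label{residue}
$$\Om\,\bW=(\bW+E-\wh E)\,\Om .$$
\end{pro}

\begin{proof}
Take new indeterminates $x=(x_1,x_2,\ldots)$ and $\xh=(\xh_1,\xh_2,\ldots)$. It suffices to apply both sides to
$$K:=\exp\sum_{k\ge1}\frac{p_kx_k+\ph_k\xh_k}{k},$$
because the coefficients of $K$, as a series in $x$ and $\xh$, span $\bbQ[p,\ph\,]$. All the series below are power series in $x$ and $\xh$ with coefficients in the ring $\bbQ[p,\ph\,]((z))$ of formal Laurent series. By~\eqref{Omega} we have $\Om K=[z^{-1}]Y$, where
$$Y:=K\exp\sum_{k\ge1}\frac{(p_k-\ph_k)z^k-(x_k-\xh_k)z^{-k}}{k}.$$
With a prime denoting $\pa/\pa z$, note that
\begin{equation}\label{Yprime}
zY'=(A-\wh A)\,Y,\qquad\text{where}\qquad A:=\sum_{k\ge1}\big(p_kz^k+x_kz^{-k}\big).
\end{equation}

Now $k\,\pa/\pa p_k$ multiplies $K$ by $x_k$, so $W$ multiplies $K$ by the cubic form
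$$w(p,x):=\frac12\sum_{i,j\ge1}\big(p_ip_jx_{i+j}+p_{i+j}x_ix_j\big).$$
Similarly, $k\,\pa/\pa p_k$ and $k\,\pa/\pa\ph_k$ multiply $Y$ by $x_k+z^k$ and $\xh_k-z^k$, respectively. Therefore
\begin{align*}
\Om\,\bW K&=[z^{-1}]\big(w(p-\bar\zeta,x)+w(\ph+\bar\zeta,\xh)\big)Y,\\
\bW\,\Om K&=[z^{-1}]\big(w(p,x+\zeta)+w(\ph,\xh-\zeta)\big)Y,\\
(E-\wh E)\,\Om K&=[z^{-1}]\sum_{k\ge1}\big(p_k(x_k+z^k)-\ph_k(\xh_k-z^k)\big)Y.
\end{align*}
Since $w(-p,-x)=-w(p,x)$, these combine to give
\begin{equation}\label{difference}
(\bW+E-\wh E)\,\Om K-\Om\,\bW K=[z^{-1}]\big(D(p,x)-D(-\ph,-\xh)\big)Y,
\end{equation}
where $D(p,x):=w(p,x+\zeta)-w(p-\bar\zeta,x)+\sum_kp_k(x_k+z^k)$. To evaluate $D$, add the three expansions
\begin{align*}
w(p,x+\zeta)-w(p,x)&=\sum_{i>j}p_ix_jz^{i-j}+\frac12\Big(\sum_kp_kz^k\Big)^2+\frac12\sum_k(k-1)p_kz^k,\\
w(p,x)-w(p-\bar\zeta,x)&=\sum_{i<j}p_ix_jz^{i-j}+\frac12\Big(\sum_kx_kz^{-k}\Big)^2+\frac12\sum_k(1-k)x_kz^{-k},\\
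\sum_kp_k(x_k+z^k)&=\sum_{i=j}p_ix_jz^{i-j}+\sum_kp_kz^k,
\end{align*}
in which all indices are positive. The result is $D(p,x)=\frac12\big(A^2+(zA)'\big)$, and hence also $D(-\ph,-\xh)=\frac12\big(\wh A^{\,2}-(z\wh A)'\big)$. By~\eqref{Yprime}, the right hand side of~\eqref{difference} is then
$$\tfrac12[z^{-1}]\Big((A+\wh A)(A-\wh A)+\big(z(A+\wh A)\big)'\Big)Y=\tfrac12[z^{-1}]\Big(z(A+\wh A)\,Y\Big)'.$$
This is $0$, since the derivative of a Laurent series has no term in $z^{-1}$.
\end{proof}

For example, $\Om(p_1^2)=-p_1-\ph_1$, and $\bW+E-\wh E$ sends this to $\ph_1-p_1$. On the other side, $\bW(p_1^2)=p_2$ and $\Om(p_2)=\ph_1-p_1$.

\begin{thm}\label{vanish}
For every $f\in\cM$, we have $\Om f=0$.
\end{thm}

\begin{proof}
The exponential in~\eqref{Omega} has no negative powers of $z$, so $\Om1=0$. The substitution in~\eqref{Omega} fixes $p_1+\ph_1$, so the kernel of $\Om$ is closed under $P_1$. It is closed under $\bW$ by Proposition~\ref{residue}, and so it contains $\cM$.
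\end{proof}

\section{Transitive factorizations and the main theorem}

Let $\al$ and $\be$ be partitions of $d\ge1$, and let $a_1,a_2,\ldots$ be nonnegative integers, finitely many of them nonzero. Following~\cite{gj}, write $b^{(a_1,a_2,\ldots)}_{\al,\be}$ for the number of sequences $(\si,\ga,\pi_1,\pi_2,\ldots)$ of elements of $\fS_d$ with these three properties:
\begin{itemize}
\item the cycle types of $\si$ and $\ga$ are $\al$ and $\be$, and each $\pi_i$ has $d-a_i$ cycles;
\item the product $\si\ga\pi_1\pi_2\cdots$ is the identity;
\item the group generated by the sequence has a single orbit on $\{1,\ldots,d\}$.
\end{itemize}
The product is finite, because $\pi_i$ is the identity when $a_i=0$. Let $q_1,q_2,\ldots$ and $u_1,u_2,\ldots$ be further indeterminates, with $q_\be$ and $q_\ga$ defined in the same way as $p_\al$ and $p_\si$.

\begin{thm}[Goulden and Jackson]\label{main}
As a series in $p_1,p_2,\ldots$,
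$$B:=\sum_{d\ge1}\frac1{d!}\sum_{\al,\be\vdash d}\ \sum_{a_1,a_2,\ldots\ge0}b^{(a_1,a_2,\ldots)}_{\al,\be}\,p_\al\,q_\be\,u_1^{a_1}u_2^{a_2}\cdots$$
satisfies the KP hierarchy.
\end{thm}

\begin{proof}
We verify~\eqref{bilinear} for $\tau=e^B$. Each monomial involves only finitely many of the $u_i$, so it is enough to do this with $u_i=0$ for $i>m$, where $m$ is arbitrary.

A factorization of the identity splits uniquely into transitive factorizations on its orbits, and its monomial is the product of theirs. By the exponential formula, $\tau$ is therefore the corresponding series with transitivity not required, and with constant term $1$. In that series $\ga,\pi_1,\ldots,\pi_m$ are arbitrary, and they determine $\si=(\ga\pi_1\cdots\pi_m)^{-1}$. Since a permutation and its inverse have the same cycle type, \eqref{Tdef} gives
\begin{align*}
\tau&=\sum_{d\ge0}\frac1{d!}\sum_{\ga,\pi_1,\ldots,\pi_m\in\fS_d}q_\ga\,p_{\ga\pi_1\cdots\pi_m}\prod_{i=1}^mu_i^{d-l(\pi_i)}\\
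&=T_{u_m}\cdots T_{u_1}\sum_{d\ge0}\frac1{d!}\sum_{\ga\in\fS_d}q_\ga\,p_\ga
\;=\;T_{u_m}\cdots T_{u_1}\exp\sum_{k\ge1}\frac{q_kp_k}{k}.
\end{align*}
The last equality is the exponential formula again, there being $(k-1)!$ cycles on a set of $k$ points. Multiplying by the same expression in $\ph$, we obtain
\begin{equation}\label{product}
\tau\,\wh\tau=\bT_{u_m}\cdots\bT_{u_1}\exp\sum_{k\ge1}\frac{q_kP_k}{k}.
\end{equation}
By Theorem~\ref{closed}, the coefficient in~\eqref{product} of each monomial in the $q_k$ and $u_i$ belongs to $\cM$. Thus $\Om(\tau\,\wh\tau)=0$, by Theorem~\ref{vanish}.
\end{proof}

The series for double Hurwitz numbers, $m$-hypermaps, rooted hypermaps and rooted maps are all obtained from $B$ by specializing the $q_k$ and $u_i$, as described in~\cite[Sections~4 and~5]{gj}. The recurrence for triangulations given there is deduced from equation~\eqref{firstKP} for the last of these series, so it too can now be obtained without the representation theory of the symmetric group.

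\end{document}
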